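\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}[equation]{Theorem}
\makeatletter
\let\c@subsubsection\c@equation
\makeatother
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gm}{\mathbb G_{m}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\DMQ}{DM_{\mathbb Q}}
\newcommand{\sphere}{\mathbf 1}
\newcommand{\spec}[1]{\mathrm{Spec}(#1)}

\numberwithin{equation}{subsection}

\begin{document}

\title[Birational Covers and Filtrations on Chow Groups]{Birational Covers and Filtrations on Chow Groups:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

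\begin{abstract}
Pelaez used weakly birational covers in the motivic stable homotopy category to filter
Chow groups and motivic cohomology. We give a short proof that his filtration is finite, functorial,
non-trivial and, with rational coefficients, preserved by maps of motives. The proof uses no
localized model structures, slices or spectral sequences. We also point out one case in which
the original claim of non-triviality has to be corrected.
\end{abstract}

\maketitle

\section{Introduction}

This paper aims at a short proof of the main results of Pelaez \cite[Thms.~1.1.1--1.1.3]{P14}.
They provide a finite filtration on motivic cohomology which, with rational coefficients,
has some of the features expected of the Bloch-Beilinson-Murre filtration.

The method is easy to summarize. Let $HR$ represent motivic cohomology in the motivic stable homotopy
category $\SH$ of a perfect field. Pelaez constructs covers
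$\theta_{-n}:wb^{c}_{-n}HR\rightarrow HR$, and defines $F^{n}H^{p,q}(Y,R)$ as the group of
classes that lift along $\theta_{-n}$. Let $\W_{m}$ be the category of spectra whose
homotopy presheaves vanish in weights $>m$. A class lies in $F^{n}$ exactly when it has a factorization
\[ Y_{+}\longrightarrow W\longrightarrow \Sigma^{p,q}HR, \qquad W\in \W_{q-n}. \]
Any such $W$ will do, so nothing has to be known about the covers beyond their existence.
For non-triviality we take $W$ to be a suspension of $HR$. For maps of rational motives we replace $W$ by
its own motive. This is a retract of a telescope of copies of $W$, so it still lies in $\W_{q-n}$.

The last step is the main simplification. In \cite[\S 4]{P14} the covers are shown to be modules over the
Beilinson spectrum by an induction along the slice tower, which rests on three earlier works on the
functoriality, multiplicativity and orientability of slices. We use an adjunction and Morel's splitting of the
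rational stable homotopy category; the splitting can in turn be avoided, see \ref{rmk.noMorel}.
We also dispense with the model structures of \cite[\S\S 2--3]{P14}, the comparison theorem of \cite{P13},
the computation of the zero slice, and the layers and spectral sequence of the tower.

The closest later work is \cite{P17}, where Pelaez gives a triangulated construction of the covers
and moves the filtration to Voevodsky's category $DM$, in which transfers are automatic.
This does not reprove the theorems in $\SH$, and in general the two filtrations differ (see \ref{rmk.DM}).
We claim no novelty for the existence of the covers, which is known to follow from Brown
representability \cite[\S A.2]{KS}, \cite[2.1.7]{P17}, \cite[\S 2]{GP}; we include a direct version of that
argument. The finiteness argument is that of \cite{P14}, as is the idea of obtaining non-triviality from
Steenrod operations and from the cohomology of the base field.

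The paper is arranged as follows. In \S\ref{sec.main} we state the three theorems and deduce them from
the later sections. Notation is fixed in \S\ref{sec.not}, and the results we quote are listed in \S\ref{sec.lit}.
The covers are constructed in \S\ref{sec.covers}, see \ref{prop.cover}. Maps of rational motives are
treated in \S\ref{sec.Q}, see \ref{prop.transfer}. The filtration is defined and described in
\S\ref{sec.filt}, see \ref{def.filt} and \ref{prop.filt}.

\subsection{Main Results} \label{sec.main}

The base field $k$ is perfect, and $\F=\Z/\ell$ for a prime $\ell\neq \mathrm{char}(k)$.
We write $F^{\bullet}$ for the filtration \ref{def.filt}, and identify $CH^{q}(Y)_{\F}$ with $H^{2q,q}(Y,\F)$.
Non-triviality cannot hold for each individual group (take $q=0$). In \cite{P14} it is meant
``in general'', and the statements below say where it occurs.

\begin{thm} \label{thm1}
For $Y\in Sm_{k}$ and $q\geq 0$, the groups $F^{n}CH^{q}(Y)_{\F}$ form a decreasing filtration,
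functorial in $Y$, such that:
\begin{enumerate}
\item $F^{0}CH^{q}(Y)_{\F}=CH^{q}(Y)_{\F}$ and $F^{q+1}CH^{q}(Y)_{\F}=0$.
\item If $a\in CH^{m}(Y)_{\F}$, then $a^{\ell}\in F^{m(\ell-1)}CH^{m\ell}(Y)_{\F}$.
\item If $q=m\ell$ and $Y=\PP^{q}\times(\PP^{1})^{q}$, then
$0\neq F^{n}CH^{q}(Y)_{\F}\neq CH^{q}(Y)_{\F}$ for $1\leq n\leq m(\ell-1)$.
\end{enumerate}
\end{thm}
\begin{proof}
Everything except (2) and (3) is contained in \ref{prop.filt}.

(2): By \ref{lit.steenrod}, $a^{\ell}=P^{m}(a)$ factors through $\Sigma^{2m,m}H\F$, which lies in
$\W_{m}$ by \ref{lem.HR}. Now apply \ref{prop.filt}(1).

(3): Let $h$ be the hyperplane class of $\PP^{q}$. By (2), $0\neq h^{q}=(h^{m})^{\ell}\in F^{n}$.
On the other hand $\Sigma^{2q,q}\sphere$ is a retract of $Y_{+}$, because
$\PP^{1}_{+}\cong \sphere\oplus\Sigma^{2,1}\sphere$. Restriction to this retract is a surjection
$CH^{q}(Y)_{\F}\rightarrow H^{0,0}(\spec{k},\F)=\F$, and it kills $F^{1}$ by \ref{prop.filt}(2)--(3).
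\end{proof}

\begin{thm} \label{thm2}
Let $k$ be algebraically closed, and $R=\Z$ or $\Q$. For $Y\in Sm_{k}$, the groups $F^{n}H^{p,q}(Y,R)$
form a decreasing filtration of $H^{\ast,\ast}(Y,R)$, functorial in $Y$, such that:
\begin{enumerate}
\item $F^{0}H^{p,q}(Y,R)=H^{p,q}(Y,R)$ and $F^{q+1}H^{p,q}(Y,R)=0$.
\item $0\neq F^{1}H^{\ast,\ast}(Y,R)\neq H^{\ast,\ast}(Y,R)$ for every non-empty $Y$,
unless $R=\Q$ and $k$ is the algebraic closure of a finite field.
\end{enumerate}
\end{thm}
\begin{proof}
By \ref{prop.filt} only (2) needs a proof. The class $1\in H^{0,0}(Y,R)$ is not in $F^{1}$, by (1).
Our hypothesis says that $k^{\times}\otimes R\neq 0$, so there is a non-zero map
$c:\sphere\rightarrow\Sigma^{1,1}HR$ (see \ref{lit.coh}). Since $HR$ is a ring spectrum, $c$ factors through
$HR$, which lies in $\W_{0}$ by \ref{lem.HR}. Hence $c$ and its pullback to $Y$ lie in $F^{1}$.
The pullback is non-zero because $Y$ has a rational point.
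\end{proof}

Let $M:\SH\rightarrow\DMQ$ send a spectrum to its rational motive (see \ref{lit.Q}).

\begin{thm} \label{thm3}
Let $k$ be perfect and $A,B\in\SH$. For every map $\varphi:M(B)\rightarrow M(A)$ in $\DMQ$ and all
integers $n,p,q$:
\[ \varphi^{\ast}F^{n}H^{p,q}(A,\Q)\subseteq F^{n}H^{p,q}(B,\Q). \]
In particular, the filtration on the rational motivic cohomology of smooth schemes is preserved by
all maps between their motives, and by Suslin-Voevodsky transfers.
\end{thm}
\begin{proof}
Combine \ref{prop.filt}(1) with \ref{prop.transfer} for $N=\Q(q)[p]$.
A finite correspondence from $Y'$ to $Y$ acts through the map $M(Y'_{+})\rightarrow M(Y_{+})$ that it defines.
\end{proof}

\begin{rmk} \label{rmk.exception}
The exception in \ref{thm2}(2) is missing from \cite[Thm.~1.1.2]{P14}, and it cannot be removed.
Let $k$ be the algebraic closure of a finite field. The proof given there uses
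$K^{M}_{q}(k)\otimes\Q\neq 0$ for some $q>0$, which fails because $k^{\times}$ is torsion.
In fact $H^{\ast,\ast}(\spec{k},\Q)$ is concentrated in bidegree $(0,0)$ by \cite{Q}, so $F^{1}=0$ for $Y=\spec{k}$.

No other $Y$ is expected to help. The Tate-Beilinson conjecture predicts that geometric motives over
this field form a semisimple subcategory of $\DMQ$. A non-zero map $M(Y_{+})\rightarrow\Q(q)[p]$
would then have a section, and by \ref{thm3} it could not lie in $F^{1}$.
\end{rmk}

\subsection{Definitions and Notation} \label{sec.not}

Let $Sm_{k}$ be the category of smooth $k$-schemes of finite type. The suspension spectrum of
$Y\in Sm_{k}$ is written $Y_{+}$, the sphere spectrum is $\sphere$, and
$\Sigma^{p,q}A=S^{p-q}\wedge\Gm^{\wedge q}\wedge A$. The spectra $\Sigma^{p,q}V_{+}$, with $V\in Sm_{k}$ and
$p,q\in\Z$, are compact generators of $\SH$ \cite[Thm.~4.5.67]{A}. A spectrum is
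\emph{$m$-effective} if it lies in the localizing subcategory generated by those with $q\geq m$.
For a commutative ring $R$ and $A\in\SH$ we put
\[ H^{p,q}(A,R)=\Hom(A,\Sigma^{p,q}HR)=\Hom(\Sigma^{-p,-q}A,HR), \]
and $H^{p,q}(Y,R)=H^{p,q}(Y_{+},R)$. Finally, $A_{\Q}$ is the telescope of
$A\xrightarrow{2}A\xrightarrow{3}\cdots$, that is, the cone of the usual map between two countable sums of copies of $A$.

\subsection{Results from the literature} \label{sec.lit}

Besides homotopy purity \cite[\S 3, Thm.~2.23]{MV}, the proofs use the following four results.

\subsubsection{Brown representability} \label{lit.brown}
A cohomological functor on a compactly generated triangulated category is representable if it sends
coproducts to products \cite[Thm.~3.1]{N96}.

\subsubsection{Motivic cohomology} \label{lit.coh}
The ring spectrum $HR$ represents the motivic cohomology of smooth schemes \cite[\S 6.1]{V98}, \cite{V10}.
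In particular \cite[4.2 and 19.1]{MVW}: $H^{2q,q}(V,R)=CH^{q}(V)\otimes R$;
$H^{1,1}(\spec{k},R)=k^{\times}\otimes R$; and for connected $V$ the group $H^{p,0}(V,R)$ is $R$ if $p=0$
and zero otherwise.

\subsubsection{Steenrod operations} \label{lit.steenrod}
There are maps $P^{m}:H\F\rightarrow\Sigma^{2m(\ell-1),m(\ell-1)}H\F$ in $\SH$ such that
$P^{m}(a)=a^{\ell}$ for $a\in H^{2m,m}(Y,\F)$ \cite[Lem.~9.8]{V03}, \cite[Thm.~1.1]{HKO}.

\subsubsection{Rational motives} \label{lit.Q}
The functor $M:\SH\rightarrow\DMQ$ has a right adjoint $U$, and $U(\Q(q)[p])=\Sigma^{p,q}H\Q$.
Maps of motives act on cohomology through the resulting isomorphism
$H^{p,q}(A,\Q)\cong\Hom(M(A),\Q(q)[p])$.
The category of rational spectra splits as $\SH_{\Q}^{+}\times\SH_{\Q}^{-}$, and $M$ is the functor
$A\mapsto A_{\Q}^{+}$ followed by an equivalence $\SH_{\Q}^{+}\cong\DMQ$. This is due to Morel and
Cisinski-D\'eglise \cite[5.3.35, Thms.~16.1.4 and 16.2.13]{CD}. We only use the consequence that
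$UM(A)$ is a retract of $A_{\Q}$.

\section{Orthogonal Subcategories and Weakly Birational Covers} \label{sec.covers}

\subsection{Orthogonal subcategories}

\begin{defi}
For $n\in\Z$, let $\W_{n}\subseteq\SH$ be the full subcategory of spectra $W$ such that
$\Hom(\Sigma^{p,q}V_{+},W)=0$ for all $V\in Sm_{k}$, $p\in\Z$ and $q>n$.
\end{defi}

\subsubsection{} \label{W.props}
Equivalently, $\Hom(K,W)=0$ for every $(n+1)$-effective $K$. Clearly
$\W_{n}\subseteq\W_{n+1}$ and $\Sigma^{p,q}\W_{n}=\W_{n+q}$. The subcategory $\W_{n}$ is triangulated and
closed under retracts. It is closed under coproducts because the $\Sigma^{p,q}V_{+}$ are compact.

\subsubsection{} \label{WB}
The covers of \cite{P14} are taken with respect to a subcategory $WB_{n}^{\perp}$. By definition it is
the right orthogonal of the localizing subcategory generated by the spectra
\[ \Sigma^{0,j}\bigl(Y/(Y\setminus Z)\bigr), \qquad j+c>n, \]
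where $Y\in Sm_{k}$ is irreducible and $Z\subset Y$ is smooth and closed, of codimension $c\geq 1$.
The next lemma, which goes back to \cite{P13}, serves only to match the two definitions.

\begin{lem} \label{lem.compare}
$WB_{n}^{\perp}=\W_{n}$.
\end{lem}
\begin{proof}
Taking $Y=\mathbb A^{1}\times V$ and $Z=0\times V$ in \ref{WB} gives, up to suspension, every
$\Sigma^{p,q}V_{+}$ with $q>n$ and $V$ connected. Thus $WB_{n}^{\perp}\subseteq\W_{n}$.

For the converse it is enough to see that $Y/(Y\setminus Z)$ is $c$-effective. By purity it is the Thom
spectrum of a vector bundle of rank $\geq c$ on $Z$. For a trivial bundle of rank $d$ this is
$\Sigma^{2d,d}Z_{+}$. The general case follows by Mayer-Vietoris and induction on the size of a
trivializing open cover.
\end{proof}

\subsection{The covers}

\begin{prop} \label{prop.cover}
For $E\in\SH$ and $n\in\Z$ there is a map $\theta_{n}:wb^{c}_{n}E\rightarrow E$, with
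$wb^{c}_{n}E\in\W_{n}$, through which every map from an object of $\W_{n}$ to $E$ factors uniquely.
\end{prop}
\begin{proof}
For $A\in\SH$, apply \ref{lit.brown} to $\Hom(-,A)$ on the category of $(n+1)$-effective spectra.
We get a universal map $K\rightarrow A$ with $K$ in that category. Its cone $LA$ lies in $\W_{n}$, and
$\Hom(LA,W)\cong\Hom(A,W)$ for $W\in\W_{n}$. So $L$ is left adjoint to the inclusion of $\W_{n}$.
In particular it preserves coproducts and is triangulated \cite[Lem.~5.3.6]{N01}.

Since $\W_{n}$ is closed under coproducts in $\SH$, \ref{lit.brown} now gives a spectrum $C$ with
\[ \Hom(A,C)\cong\Hom(LA,E), \]
naturally in $A\in\SH$. As $L$ kills $(n+1)$-effective spectra, $C\in\W_{n}$. As $L$ is the identity on
$\W_{n}$, the object $C$ represents $\Hom(-,E)$ on $\W_{n}$. Put $wb^{c}_{n}E=C$.
\end{proof}

By \ref{lem.compare}, $\theta_{n}$ is the counit of the right adjoint to the inclusion
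$WB_{n}^{\perp}\subseteq\SH$. This is the definition of the \emph{weakly birational cover} in \cite[\S 3.2]{P14}.

\section{Rational Coefficients} \label{sec.Q}

\subsection{Factorizations and maps of motives}

\begin{lem} \label{lem.UM}
If $W\in\W_{n}$, then $UM(W)\in\W_{n}$.
\end{lem}
\begin{proof}
By \ref{W.props}, $\W_{n}$ contains the telescope $W_{\Q}$, and hence its retract $UM(W)$ (see \ref{lit.Q}).
\end{proof}

\begin{prop} \label{prop.transfer}
Let $M(B)\xrightarrow{\varphi}M(A)\xrightarrow{\alpha}N$ be maps in $\DMQ$. If the adjoint
$A\rightarrow U(N)$ of $\alpha$ factors through an object of $\W_{n}$, then so does the adjoint
$B\rightarrow U(N)$ of $\alpha\circ\varphi$.
\end{prop}
\begin{proof}
Suppose that $A\rightarrow U(N)$ factors through $W\in\W_{n}$. Then $\alpha$ factors through $M(W)$,
and so does $\alpha\circ\varphi$. Hence $B\rightarrow U(N)$ factors through $UM(W)$, which lies in
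$\W_{n}$ by \ref{lem.UM}.
\end{proof}

\begin{rmk} \label{rmk.noMorel}
Here is a proof of \ref{lem.UM} without Morel's splitting; it is not needed elsewhere.
It uses that $UM(A)\cong A\wedge H\Q$ and that the unit induces $H\Q\cong H\Q\wedge H\Q$
\cite[\S 14 and Thm.~16.1.4]{CD}, and that the fibre of $\sphere\rightarrow H\Z$ is $1$-effective
\cite[Thm.~10.5.1]{L}.

Let $J$ be the fibre of $\sphere_{\Q}\rightarrow H\Q$. Then $J$ is $1$-effective and $J\wedge H\Q=0$, so
$J\wedge J\cong J$. Hence $J$ is $m$-effective for every $m$. The same holds for $W\wedge J$ with $W$
arbitrary, as one checks on generators. If $W\in\W_{n}$, the map $W\wedge J\rightarrow W_{\Q}$ is therefore zero.
It becomes an isomorphism after smashing with $J$, so $W\wedge J=0$ and $UM(W)\cong W_{\Q}\in\W_{n}$.
\end{rmk}

\section{The Filtration on Motivic Cohomology} \label{sec.filt}

\subsection{Main properties}

In this section $R$ is any commutative ring.

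\begin{lem} \label{lem.HR}
$\Sigma^{p,q}HR\in\W_{q}$ for all $p,q\in\Z$.
\end{lem}
\begin{proof}
By \ref{W.props} it is enough to show that $H^{\ast,0}(\Gm^{\wedge j}\wedge V_{+},R)=0$ for $j>0$.
The spectrum $\Gm^{\wedge j}\wedge V_{+}$ is a retract of the cone of the unit section
$V_{+}\rightarrow(\Gm^{\times j}\times V)_{+}$. This section is bijective on connected components, so it
induces an isomorphism on $H^{\ast,0}$ by \ref{lit.coh}.
\end{proof}

\begin{defi} \label{def.filt}
For $A\in\SH$, let $F^{n}H^{p,q}(A,R)$ be the image of
\[ \theta_{-n\ast}:\Hom(\Sigma^{-p,-q}A,wb^{c}_{-n}HR)\longrightarrow\Hom(\Sigma^{-p,-q}A,HR)=H^{p,q}(A,R). \]
For $A=Y_{+}$ this is the filtration of \cite[Thms.~1.1.1 and 1.1.2]{P14}.
\end{defi}

\begin{prop} \label{prop.filt}
Let $A\in\SH$, $Y\in Sm_{k}$ and $n,p,q\in\Z$.
\begin{enumerate}
\item A map $a:A\rightarrow\Sigma^{p,q}HR$ lies in $F^{n}H^{p,q}(A,R)$ if and only if it factors through
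an object of $\W_{q-n}$.
\item The filtration $F^{\bullet}$ is decreasing and functorial in $A$.
\item $F^{0}H^{p,q}(A,R)=H^{p,q}(A,R)$ and $F^{q+1}H^{p,q}(Y,R)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1): By \ref{prop.cover}, $\Sigma^{-p,-q}a$ lifts along $\theta_{-n}$ if and only if it factors through
some object of $\W_{-n}$. Now apply $\Sigma^{p,q}$.

(2): This is immediate from (1), since $\W_{q-n-1}\subseteq\W_{q-n}$.

(3): Every class factors through $\Sigma^{p,q}HR$, which lies in $\W_{q}$ by \ref{lem.HR}.
Every map from $Y_{+}$ to an object of $\W_{-1}$ is zero, by the definition of $\W_{-1}$.
\end{proof}

\begin{rmk} \label{rmk.DM}
Let $h$ be the hyperplane class of $\PP^{\ell}$. By \ref{thm1}(2), $h^{\ell}\in F^{1}CH^{\ell}(\PP^{\ell})_{\F}$.
However, $h^{\ell}$ is non-zero on the summand $\Z(\ell)[2\ell]$ of the motive of $\PP^{\ell}$, so it does
not lie in the first step of the filtration defined in $DM$ in \cite{P17}. For the same reason,
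\ref{thm3} fails with $\F$ in place of $\Q$.
\end{rmk}

\end{document}
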